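\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\Pz}{\mathcal P_0}
\newcommand{\Qz}{\mathcal Q_0}
\newcommand{\e}{\mathbf e_1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal threshold and resonant periods\\ for steady shear flows of Prandtl type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady Navier-Stokes equations in a periodic half-plane, near the shear flow $(U_s(y/\sqrt\nu),0)$. G\'erard-Varet and Maekawa proved $H^1$ stability for small periods and for forces of size $\nu^{3/4}|\log\nu|^{-1}$ in $L^2$. We raise this size to $\nu^{1/2}$, at which the limiting Euler flow can already change. We also characterize the periods for which the stability estimate holds: it fails exactly on a finite union of arithmetic progressions. This set is empty for every concave profile, and nonempty for some smooth monotone profiles.
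\end{abstract}

\section{Introduction and main results}

We consider, for small viscosity $\nu>0$, the steady Navier-Stokes system
\begin{equation}\label{NS}
v^\nu\cdot\nabla v^\nu-\nu\Delta v^\nu+\nabla q^\nu=g^\nu,\qquad \operatorname{div}v^\nu=0,\qquad v^\nu|_{y=0}=0
\end{equation}
in $\Omega=\T_\kappa\times\R_+$, where $\T_\kappa=\R/2\pi\kappa\mathbb Z$. Prandtl's theory predicts that the no-slip condition is accommodated in a layer of thickness $\sqrt\nu$. The simplest flows of this kind are the shear flows $U^\nu=(U_s(y/\sqrt\nu),0)$, which solve \eqref{NS} with $g^\nu=-\nu\pa_y^2U^\nu$.

For the evolution problem, such layers are subject to strong instabilities \cite{Gre,GGN}, and stability is known in Gevrey classes \cite{GMM}. The steady problem behaves better. With inflow and outflow conditions, Prandtl expansions were justified by Guo and Nguyen \cite{GN} over a moving plate, and by Guo and Iyer \cite{GI}, Gao and Zhang \cite{GZ}, and Iyer and Masmoudi \cite{IM} over a plate at rest.

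In the periodic setting, G\'erard-Varet and Maekawa \cite{GM} proved that $U^\nu$ is stable under a perturbation $f$ of the force, provided that
\begin{equation}\label{old}
\kappa\le\kappa_0\qquad\text{and}\qquad \|f\|_{L^2}\le\epsilon\,\nu^{3/4}|\log\nu|^{-1}.
\end{equation}
They asked whether the restriction on $\kappa$ is technical, or whether longer waves can be unstable. Chen, Wu and Zhang \cite{CWZ} replaced it by the assumption that the linearized Navier-Stokes operator is invertible, with the same bound on $f$. They asked which structural conditions on $U_s$ ensure invertibility. To our knowledge, these are the best results on the problem. In this paper we address both questions and find the optimal size of $f$.

\medskip\noindent
Our assumptions on the profile are those of \cite{GM}: $U_s\in C^2([0,\infty))$ and
\begin{equation}\label{ass}
\begin{gathered}
U_s(0)=0,\qquad U_s'(0)>0,\qquad U_s>0\ \text{ on }(0,\infty),\qquad \lim_{Y\to\infty}U_s(Y)=U_E>0,\\
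|U_s'(Y)|+|U_s''(Y)|\le C(1+Y)^{-3}.
\end{gathered}
\end{equation}
Write $U(y)=U_s(y/\sqrt\nu)$ and $\e=(1,0)$. If $g^\nu=-\nu\pa_y^2U^\nu+f$, then $u=v^\nu-U^\nu$ solves
\begin{equation}\label{pNS}
\mathcal L_\nu u+\nabla p=f-u\cdot\nabla u,\qquad \operatorname{div}u=0,\qquad u|_{y=0}=0,
\end{equation}
where $\mathcal L_\nu u=U\pa_xu+u_2U'\e-\nu\Delta u$. We denote by $u_n(y)$ the coefficient of $e^{inx/\kappa}$ in $u$, by $\Pz$ the average in $x$, and we set $\Qz=I-\Pz$.

The admissible periods are determined by the linearized Prandtl equation
\begin{equation}\label{LP}
\phi'''=ik\,(U_s\phi'-U_s'\phi)\quad\text{in }Y>0,\qquad \phi(0)=0,\qquad \phi'\in H^1_0(\R_+).
\end{equation}
Let $\mathcal R(U_s)$ be the set of $k>0$ for which \eqref{LP} has a nonzero solution. We call $\kappa$ \emph{resonant} if $n/\kappa\in\mathcal R(U_s)$ for some integer $n\ge1$. This notion does not involve $\nu$.

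We use two weights,
\[
\rho(y)=1-e^{-y},\qquad W(y)=\big(1+\nu^{-1/4}\min\{1,y/\sqrt\nu\}\big)^{1/4}.
\]
Let $X_\nu$ be the Banach space of real divergence-free fields $w=\Qz w\in H^1_0(\Omega)^2$ for which
\begin{equation}\label{norm}
\begin{aligned}
\|w\|_{X_\nu}={}&\|w\|_{L^2}+\nu^{1/2}\big\||\pa_x|^{1/3}\pa_yw\big\|_{L^2}+\big\||\pa_x|^{1/6}w_2\big\|_{L^\infty_yL^2_x}\\
&+\|\rho^{1/2}\pa_xw\|_{L^2}+\nu^{1/4}\|W\pa_xw\|_{L^2}+\nu^{1/4}\|w/W\|_{L^\infty}
\end{aligned}
\end{equation}
is finite. By a \emph{solution} of \eqref{pNS} we mean a distributional solution, with periodic pressure, of the form
\[
u=m(y)\,\e+w,\qquad w\in X_\nu,\qquad m\in L^\infty(\R_+),\quad m'\in L^2(\R_+),\quad m(0)=0.
\]
As in \cite{GM}, the force $f$ is real and has zero average in $x$.

\begin{theorem}\label{main}
Assume \eqref{ass}, and let $\kappa>0$ be non-resonant. There are $\nu_0,\epsilon,r,C>0$, depending only on $U_s$ and $\kappa$, with the following property. If $0<\nu\le\nu_0$, $f=\Qz f$ and
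\[
\|f\|_{L^2}\le\epsilon\,\nu^{1/2},
\]
then \eqref{pNS} has exactly one solution with $\|w\|_{X_\nu}\le r\nu^{1/2}$. It satisfies $u\in H^2_{loc}$, $\nabla p\in L^2$, and
\begin{align}
\|w\|_{X_\nu}+\nu^{1/4}|\log\nu|^{-1/2}\sum_{n\ne0}\|w_n\|_{L^\infty}&\le C\|f\|_{L^2},\label{est1}\\
\|m\|_{L^\infty}+\|m'\|_{L^2}&\le C\nu^{-1}\|f\|_{L^2}^2.\label{est2}
\end{align}
In particular, $\|u\|_{L^\infty}+\|\nabla u\|_{L^2}\le C\nu^{-1/2}\|f\|_{L^2}$.
\end{theorem}

\begin{theorem}\label{res}
Assume \eqref{ass}.

\noindent{\rm (i)} The set $\mathcal R(U_s)$ is finite. Hence the resonant $\kappa$ form a finite union of progressions $\{n/k:n\ge1\}$.

\noindent{\rm (ii)} If $U_s''\le0$, then $\mathcal R(U_s)=\emptyset$, and Theorem \ref{main} holds for every $\kappa>0$.

\noindent{\rm (iii)} Every $\kappa>0$ is resonant for some smooth nondecreasing profile satisfying \eqref{ass}.
\end{theorem}

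The next result shows that both hypotheses of Theorem \ref{main} are needed.

\begin{theorem}\label{sharp}
Assume \eqref{ass}, and let $\kappa>0$.

\noindent{\rm (i)} Let $\Phi(0)=0$ and $\Phi'\in C_0^\infty((0,\infty))$. For all $a,\nu\in(0,1]$ there are a force $f=\Qz f$ and a solution of \eqref{pNS} such that
\[
m=a^2\Phi,\qquad \|f\|_{L^2}+\|w\|_{X_\nu}\le C_\Phi\,a\,\nu^{1/2},
\]
where $C_\Phi$ is independent of $a$ and $\nu$.

\noindent{\rm (ii)} Let $\kappa$ be resonant. For every small $\nu$ there are forces $f=\Qz f$ and solutions of \eqref{pNS}, with $\|w\|_{X_\nu}$ positive and arbitrarily small, such that $\|f\|_{L^2}\le C\nu^{1/4}\|w\|_{L^2}$. Here $C$ is independent of $\nu$.
\end{theorem}

\begin{remark}
If $\|f\|_{L^2}=o(\nu^{1/2})$, the solution of Theorem \ref{main} obeys $\|u\|_{L^\infty}+\|\nabla u\|_{L^2}\to0$. This becomes false for $\|f\|_{L^2}\le\epsilon'\nu^{1/2}$, however small $\epsilon'$ is. Indeed, for small fixed $a$, the solution in Theorem \ref{sharp}(i) is the one given by Theorem \ref{main}, and $v^\nu$ converges to $(U_E+a^2\Phi,0)$ instead of $(U_E,0)$. With $a=1$ and a suitable $\Phi$, a force of order $\nu^{1/2}$ even sustains a reverse flow. This is the sense in which the threshold is optimal. We make no claim about other solutions outside the uniqueness ball.
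\end{remark}

\begin{remark}
Under \eqref{old}, the bounds \eqref{est1}--\eqref{est2} imply the estimate of \cite[Theorem 1.1]{GM}, except that we do not track the constants as $\kappa\to0$. That estimate contains $\|w\|_{L^2}\le C|\log\nu|^{1/2}\|f\|_{L^2}$, which Theorem \ref{sharp}(ii) violates. So a restriction on the period is necessary in general, even for monotone profiles. It is not necessary for concave ones, such as $1-e^{-Y}$, $\tanh Y$, $\operatorname{erf}Y$ or the Blasius profile.

At a resonant period the uniform estimate fails whether or not the linearized operator is invertible for each fixed $\nu$. The uniformity in $\nu$ stated in \cite[Theorem 1.1]{CWZ} should therefore be read with a condition on the limit problem \eqref{LP}.
\end{remark}

\noindent
Let us describe the proof. We use one substantial earlier result, the linear estimates of \cite{GM} for large frequencies, which are recalled in Proposition \ref{GMprop}. The reduction to the nonzero modes in Section \ref{s.zero} and the fixed point scheme in Section \ref{s.nl} also follow \cite{GM}.

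Bounded frequencies are treated in Section \ref{s.low} by compactness. The use of compactness in this regime goes back to \cite{CWZ}; here the limit is \eqref{LP}. Section \ref{s.LP} is devoted to that equation. Finiteness of $\mathcal R(U_s)$ is a routine consequence of analytic Fredholm theory. For concave profiles, we show that $|\phi'|/Y$ is nondecreasing along the solution issued from the wall. Resonant profiles are obtained by smoothing an explicit step profile.

The gain from $\nu^{3/4}$ to $\nu^{1/2}$ comes from the three estimates of Section \ref{s.w}. At the threshold the mean flow $m$ has size one, but it is bounded by a multiple of $\rho^{1/2}$, and we control $\rho^{1/2}\pa_xw$ without any loss in $\nu$. The normal velocity $w_2$ is much smaller than $w_1$ in $L^\infty_y$, which takes care of $w_2\pa_yu$. Finally, the weight $W$ removes a logarithm from $w_1\pa_xw$.

\section{Preliminaries}

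For functions on $\R_+$, we write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product. We always assume $\nu\le1$. By \eqref{ass},
\begin{equation}\label{U}
\begin{gathered}
c\min\{1,y/\sqrt\nu\}\le U\le C,\qquad |yU'|\le C,\qquad |U''|\le C\nu^{-1},\\
\|U-U_E\|+\|y^{1/2}U'\|_{L^1}\le C\nu^{1/4}.
\end{gathered}
\end{equation}
At frequency $k>0$, the linearized problem reads
\begin{equation}\label{mode}
\begin{cases}
ikUu+u_2U'\e-\nu(\pa_y^2-k^2)u+(ikp,\pa_yp)=f,\\
iku_1+\pa_yu_2=0,\qquad u|_{y=0}=0.
\end{cases}
\end{equation}
Negative frequencies are obtained by conjugation. The $H^1_0$ fields satisfying the second line of \eqref{mode} form the space $V_k=\{(\psi',-ik\psi):\psi\in H^2_0(\R_+)\}$. If $\psi$ is the stream function of $u\in V_k$, then
\begin{equation}\label{psi}
k\|\psi\|\le\|u\|,\qquad \|\psi/y\|\le2\|u\|,\qquad |\psi(y)|\le y^{1/2}\|u\|,
\end{equation}
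the second bound being Hardy's inequality. The weak form of \eqref{mode} is
\begin{equation}\label{weak}
ik\langle Uu,z\rangle-ik\langle U'\psi,z_1\rangle+\nu\langle u',z'\rangle+\nu k^2\langle u,z\rangle=\langle f,z\rangle,\qquad z\in V_k.
\end{equation}
Without its second term, the left side is coercive on $V_k$. That term is compact, because $U'$ decays. Thus uniqueness for \eqref{weak} implies existence. By Stokes regularity, weak solutions with $f\in L^2$ belong to $H^2$.

Taking $z=u$ and separating real and imaginary parts, we get from \eqref{U}--\eqref{psi}
\begin{align}
\nu\|u'\|^2&\le Ck\|u\|^2+\|f\|\,\|u\|,\label{re}\\
k\|\sqrt U\,u\|^2&=k\Re\langle U'\psi,\psi'\rangle+\Im\langle f,u\rangle.\label{im}
\end{align}

\section{The zero mode}\label{s.zero}

For $w,z\in X_\nu$, define $M[w,z](y)=\nu^{-1}\int_0^y\Pz(w_1z_2)\,dy'$.

\begin{lemma}\label{zero}
We have
\[
\|\rho^{-1/2}M[w,z]\|_{L^\infty}+\|M[w,z]'\|\le C\nu^{-1}\|w\|_{X_\nu}\|z\|_{X_\nu}.
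\]
If $f=\Qz f$, then $u=m\e+w$ is a solution of \eqref{pNS} if and only if $m=M[w,w]$ and, for some pressure $\tilde p=\Qz\tilde p$,
\begin{equation}\label{osc}
\mathcal L_\nu w+\nabla\tilde p=f-\mathcal N(w),\qquad \mathcal N(w)=\Qz(w\cdot\nabla w)+M[w,w]\,\pa_xw+w_2\,M[w,w]'\,\e.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\Pz(w_1z_2)\|_{L^1}\le C\|w\|_{L^2}\|z\|_{L^2}$ and $\|\Pz(w_1z_2)\|\le C\|w\|_{L^2}\|z_2\|_{L^\infty_yL^2_x}$. The estimate follows, since $|M|\le\min\{\|M'\|_{L^1},y^{1/2}\|M'\|\}$.

The average of the first momentum equation says that $\nu m'-\Pz(w_1w_2)$ is constant. This function is in $L^2$, so it vanishes. The average of the second equation only determines $\Pz p=-\Pz(w_2^2)$, up to a constant. Applying $\Qz$ to \eqref{pNS} gives \eqref{osc}.
\end{proof}

\section{Linear result for the nonzero modes}

\begin{theorem}\label{lin}
Let $\kappa$ be non-resonant and let $\nu$ be small. For each real $h=\Qz h\in L^2(\Omega)^2$, the problem $\mathcal L_\nu w+\nabla p=h$ has a unique divergence-free solution $w=\Qz w\in H^1_0(\Omega)^2$. This solution, denoted by $\mathcal Sh$, satisfies
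\[
\|w\|_{X_\nu}+\nu^{1/4}|\log\nu|^{-1/2}\sum_{n\ne0}\|w_n\|_{L^\infty}\le C_0\|h\|_{L^2},
\]
with $C_0$ depending only on $U_s$ and $\kappa$.
\end{theorem}

The proof is completed in Section \ref{s.w}. It starts from the following known estimates. Set
\[
E(k)=\begin{cases}
k^{-1/2},&0<k\le\nu^{-3/8},\\
k^{-11/6}\nu^{-1/2},&\nu^{-3/8}\le k\le\nu^{-3/7},\\
k^{-2/3},&\nu^{-3/7}\le k\le\nu^{-3/4},\\
k^{-2}\nu^{-1},&k\ge\nu^{-3/4}.
\end{cases}
\]

\begin{proposition}[{\cite[Theorem 4.1 and Remark 4.2]{GM}}]\label{GMprop}
There are $k_0,\nu_1,C>0$, depending only on $U_s$, such that for $k\ge k_0$, $\nu\le\nu_1$ and $f\in L^2(\R_+)^2$, problem \eqref{mode} has a unique solution $u\in (H^2\cap H^1_0)^2$, and
\begin{equation}\label{basic}
\begin{aligned}
\|u\|&\le CE(k)\|f\|,\\
\|u'\|+k\|u\|&\le C\min\{\nu^{-1/2}k^{-1/3},\,\nu^{-1}k^{-1}\}\|f\|,\\
\|u\|_{L^\infty}&\le C\min\{\nu^{-1/4}k^{-1/2},\,\nu^{-1}k^{-3/2}\}\|f\|.
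\end{aligned}
\end{equation}
\end{proposition}

In \cite{GM} this is stated for $k=n/\kappa$, uniformly in $\kappa\le\kappa_0$, which covers all real $k\ge k_0=1/\kappa_0$. The last breakpoint there is $\delta_*\nu^{-3/4}$ for a fixed $\delta_*>0$; moving it to $\nu^{-3/4}$ only changes $C$.

We will use the following properties of $E$, which are read off from its definition:
\begin{equation}\label{E}
\begin{aligned}
&E(k)\le k^{-1/2}\ \text{ and }\ kE(k)\le\nu^{-1/4}&&\text{for all }k,\\
&kE(k)\le\nu^{-3/16}&&\text{for }k\le\nu^{-9/16},\\
&k^{7/6}E(k)\le\nu^{-1/4}&&\text{for }k\le\nu^{-3/7},\\
&E(k)\le k^{-2/3}&&\text{for }k\ge\nu^{-3/7}.
\end{aligned}
\end{equation}

\section{Analysis at bounded frequency}\label{s.low}

In this section $k>0$ is fixed, and constants may depend on it. We use the variables
\[
Y=y/\sqrt\nu,\qquad \alpha=k\sqrt\nu,\qquad \psi(y)=\sqrt\nu\,\phi(Y),\qquad f(y)=g(Y),
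\]
so that $u=(\phi',-i\alpha\phi)$. Then \eqref{weak} becomes, for $\theta\in H^2_0(\R_+)$,
\begin{equation}\label{weakY}
\begin{aligned}
&ik\langle U_s\phi'-U_s'\phi,\theta'\rangle+ik\alpha^2\langle U_s\phi,\theta\rangle+\langle\phi'',\theta''\rangle+2\alpha^2\langle\phi',\theta'\rangle+\alpha^4\langle\phi,\theta\rangle\\
&\qquad=\langle g_1,\theta'\rangle+i\alpha\langle g_2,\theta\rangle.
\end{aligned}
\end{equation}

\begin{proposition}\label{low}
If $k\notin\mathcal R(U_s)$, then for small $\nu$ problem \eqref{mode} is uniquely solvable and satisfies \eqref{basic}.
\end{proposition}

\begin{proof}
It suffices to prove the a priori bound $\|u\|\le C\|f\|$ for small $\nu$. Solvability then follows from the Fredholm property, and the other bounds follow from \eqref{re} and $\|u\|_{L^\infty}^2\le2\|u\|\|u'\|$.

If the bound fails, there are $\nu_j\to0$ and solutions $\phi_j$ of \eqref{weakY} with
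\begin{equation}\label{normal}
\|\phi_j'\|^2+\alpha_j^2\|\phi_j\|^2=1,\qquad \|g_j\|\to0.
\end{equation}
By \eqref{re}, $\|\phi_j''\|$ is bounded. Along a subsequence, $\phi_j'\rightharpoonup\phi'$ in $H^1_0$, and $\phi_j\to\phi$ in $C^1$ on compact subsets of $[0,\infty)$. Since $|\phi_j|\le Y^{1/2}$, dominated convergence gives $U_s'\phi_j\to U_s'\phi$ in $L^2$.

Pass to the limit in \eqref{weakY} with $\theta\in C_0^\infty$. We find that the distribution $ik(U_s\phi'-U_s'\phi)-\phi'''$ is constant. It belongs to $H^{-1}(\R_+)$, so it is zero. Hence $\phi$ solves \eqref{LP}, and $\phi=0$.

Now \eqref{im} gives
\[
\|\sqrt{U_s}\,\phi_j'\|^2+\alpha_j^2\|\sqrt{U_s}\,\phi_j\|^2\le\|U_s'\phi_j\|+k^{-1}\|g_j\|\longrightarrow0.
\]
Moreover, $U_s\ge c$ on $[1,\infty)$ and $\phi_j\to0$ in $C^1([0,1])$. This contradicts \eqref{normal}.
\end{proof}

\begin{proposition}\label{quasi}
If $k\in\mathcal R(U_s)$, then for small $\nu$ there is a nonzero $u\in V_k\cap H^2$ which solves \eqref{mode} with $p=0$ and $\|f\|\le C\nu^{1/4}\|u\|$.
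\end{proposition}

\begin{proof}
Let $\phi\ne0$ solve \eqref{LP}. Then $v=\phi'$ belongs to $H^2$ and satisfies $-v''+ikU_sv=ikU_s'\phi$. Since $|\phi|\le CY^{1/2}$, we have $YU_s'\phi\in L^2$. Test the equation with $\ell^2v$, where $\ell=\min\{Y,R\}$, and take the imaginary part:
\[
k\|\sqrt{U_s}\,\ell v\|^2\le\big(2\|v'\|+k\|YU_s'\phi\|\big)\|\ell v\|.
\]
As $\|\ell v\|\le\|v\|+C\|\sqrt{U_s}\,\ell v\|$, letting $R\to\infty$ gives $Yv\in L^2$. Thus $v\in L^1$, and $\phi$ is bounded.

Set $\varphi=\phi\,e^{-\alpha Y}$ and $u=(\varphi',-i\alpha\varphi)$. The corresponding force is
\[
g_1=ik(U_s\varphi'-U_s'\varphi)-\varphi'''+\alpha^2\varphi',\qquad g_2=k\alpha U_s\varphi+i\alpha(\varphi''-\alpha^2\varphi).
\]
The terms without a factor $\alpha$ cancel by \eqref{LP}. Hence $|g|\le C\alpha e^{-\alpha Y}(|\phi|+|\phi'|+|\phi''|)$ and $\|g\|\le C\alpha^{1/2}$. On the other hand, $\|\varphi'\|\to\|\phi'\|>0$ as $\nu\to0$.
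\end{proof}

\section{The linearized Prandtl equation}\label{s.LP}

We prove the three parts of Theorem \ref{res} in turn.

\subsection{Finiteness of the resonant set}

Propositions \ref{GMprop} and \ref{quasi} show that $\mathcal R(U_s)\subset(0,k_0)$.

Let $\mathcal Kv=U_s'\int_0^Yv$, which is a Hilbert-Schmidt operator on $L^2(\R_+)$. For complex $k$ with $\Re k>0$, let $T_k=-\pa_Y^2+ikU_s$. Since $ik\notin(-\infty,0]$, we have
\[
|\langle T_kv,v\rangle|\ge c_k\big(\|v'\|^2+\|\sqrt{U_s}\,v\|^2\big)\ge c_k'\|v\|_{H^1}^2,\qquad v\in H^1_0.
\]
So $T_k:H^1_0\to H^{-1}$ is invertible, and its inverse is holomorphic in $k$. With $v=\phi'$, problem \eqref{LP} is equivalent to $(I-ikT_k^{-1}\mathcal K)v=0$ in $L^2$.

Let $v\ne0$ be a solution with $k>0$. Then
\[
\|v'\|^2+ik\|\sqrt{U_s}\,v\|^2=ik\langle\mathcal Kv,v\rangle.
\]
Also $|\langle\mathcal Kv,v\rangle|\le C\|v'\|\|\sqrt{U_s}\,v\|$, because $|\phi|\le Y^{3/2}\|v'\|$ and $Y^{3/2}U_s'/\sqrt{U_s}\in L^2$. The imaginary part of the identity gives $\|\sqrt{U_s}\,v\|\le C\|v'\|$. The real part then gives $\|v'\|^2\le Ck\|v'\|^2$. Thus $\mathcal R(U_s)\subset[c,k_0]$ for some $c>0$.

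In particular, $I-ikT_k^{-1}\mathcal K$ is invertible for small $k>0$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, it is invertible outside a set with no accumulation point in $\{\Re k>0\}$. This proves (i).

\subsection{Concave profiles}

Part (ii) follows from the next proposition with $V=kU_s$. Indeed, a concave positive profile is nondecreasing, and a nonzero solution of \eqref{LP} has $\phi''(0)\ne0$ by uniqueness for the Cauchy problem.

\begin{proposition}\label{concave}
Let $V\in C^2([0,\infty))$ be concave and nondecreasing, with $V(0)=0$ and $V'(0)>0$. Let
\[
\phi'''=i(V\phi'-V'\phi),\qquad \phi(0)=\phi'(0)=0,\qquad \phi''(0)=1.
\]
Then $|\phi'(Y)|/Y$ is nondecreasing. In particular, $|\phi'(Y)|\ge Y$.
\end{proposition}

\begin{proof}
By concavity, $0\le YV'\le V$. Introduce
\[
a=|\phi|^2,\quad b=|\phi'|^2,\quad A=\Re(\phi'\bar\phi)=\tfrac12a',\quad J=\Im(\phi'\bar\phi),\quad K=\Im(\phi''\bar\phi').
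\]
The equation gives
\begin{equation}\label{KJ}
K'=Vb-V'A,\qquad J''=K+VA-V'a.
\end{equation}
It also gives $\frac12b''=|\phi''|^2-V'J$ and $(|\phi''|^2)'=2VK-2V'J'$. Therefore
\begin{equation}\label{b3}
\tfrac12b'''=2VK-3V'J'-V''J=V'(2YK-3J')+2(V-YV')K-V''J.
\end{equation}
Let $H=Yb'-2b=Y^3(b/Y^2)'$. Then $H(0)=H'(0)=0$ and $H''=Yb'''$.

As $Y\to0$ we have $\phi'\sim Y$ and $\phi\sim Y^2/2$. With $s=V'(0)$, the identities \eqref{KJ} yield $K\sim sY^4/8$, $J'\sim3sY^5/40$ and $J=O(Y^6)$. Hence $\frac12b'''\sim s^2Y^5/40$, so $H$ and $H'$ are positive for small $Y>0$.

Suppose that $H$ has a first positive zero $Y_*$. We will show that $b'''\ge0$ on $[0,Y_*]$. Then $H$ is convex on that interval, so $H(Y_*)>0$, a contradiction. For $0<Z\le Y\le Y_*$, the monotonicity of $b/Y^2$ gives
\begin{equation}\label{star}
|\phi'(Z)|\le\frac ZY|\phi'(Y)|,\qquad |\phi(Y)|\le\frac Y2|\phi'(Y)|.
\end{equation}
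By \eqref{b3}, it suffices to show that $K$, $2YK-3J'$ and $J$ are nonnegative on $[0,Y_*]$.

\smallskip\noindent\emph{Step 1 (Bounds on $K$).}
By \eqref{KJ} and \eqref{star}, $K'\ge(V-\frac12YV')b\ge0$, so $K\ge0$. Integration by parts gives
\[
K=\int_0^YVb-\frac12V'a+\frac12\int_0^YV''a\le\int_0^YVb.
\]
Insert $V(Z)\le V(Y)-(Y-Z)V'(Y)$ and $b(Z)\le(Z/Y)^2b(Y)$. We obtain
\begin{equation}\label{Kup}
K\le Yb\Big(\frac V3-\frac{YV'}{12}\Big).
\end{equation}

\noindent\emph{Step 2 (Sign of $2YK-3J'$).}
This function vanishes at $0$. By \eqref{KJ}, the bound $A\le|\phi||\phi'|$, \eqref{star} and \eqref{Kup},
\begin{align*}
(2YK-3J')'&=-K+2YVb-(3V+2YV')A+3V'a\\
&\ge-K+\big(V|\phi'|-V'|\phi|\big)\big(2Y|\phi'|-3|\phi|\big)\\
&\ge-K+Yb\Big(\frac V2-\frac{YV'}4\Big)\ \ge\ \frac{Yb}6(V-YV')\ \ge\ 0.
\end{align*}

\noindent\emph{Step 3 (Sign of $J$).}
Fix $Y\le Y_*$ and write $T=Y-Z$. The integrands below are evaluated at $Z$. By \eqref{KJ},
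\[
J(Y)=\int_0^Y\Big(\frac{T^2}2(Vb-V'A)+T(VA-V'a)\Big)dZ.
\]
We have $\int_0^YTVA\,dZ=\frac12\int_0^Y(V-TV')a\,dZ$. Applying this to two thirds of the term $TVA$, we find
\[
J(Y)=\int_0^Y\Big(\frac{T^2}2Vb+\Big(\frac{TV}3-\frac{T^2V'}2\Big)A+\Big(\frac V3-\frac{4TV'}3\Big)a\Big)dZ.
\]
Put $\xi=|\phi|$, $\eta=T|\phi'|$ and $\zeta=TV'|\phi|/V$. Then $0\le\zeta\le\eta/2$ by \eqref{star}, and the last integrand is at least $VF$, where
\[
F=\frac{\eta^2}2-\eta\Big|\frac\xi3-\frac\zeta2\Big|+\frac{\xi^2}3-\frac43\xi\zeta.
\]
The function $F$ is concave in $\zeta$, so we only need to check the two endpoints. At $\zeta=0$ it equals $\frac12\eta^2-\frac13\xi\eta+\frac13\xi^2\ge0$. At $\zeta=\eta/2$ it is the smaller of
\[
\tfrac1{12}(3\eta-2\xi)^2\qquad\text{and}\qquad \tfrac14\eta^2-\tfrac13\xi\eta+\tfrac13\xi^2,
\]
and both are nonnegative. Hence $J(Y)\ge0$, which completes the proof.
\end{proof}

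\subsection{A resonant monotone profile}

Let $V$ be a bounded function equal to $1$ on $[2,\infty)$. For $k>0$, consider the system
\begin{equation}\label{sys}
\phi'=v,\qquad v'=\chi-ikV\phi,\qquad \chi'=2ikVv,\qquad (\phi,v,\chi)(0)=(0,0,1).
\end{equation}
If $V$ is smooth, this is equivalent to $\phi'''=ik(V\phi'-V'\phi)$ with $\phi(0)=\phi'(0)=0$ and $\phi''(0)=1$. For $Y\ge2$ we have $v''=ikv$. So $v$ decays exponentially exactly when
\[
D(V,k):=\chi(2)-ik\phi(2)+\sqrt{ik}\,v(2)=0,\qquad\text{where }\Re\sqrt{ik}>0.
\]
System \eqref{sys} contains no derivative of $V$. By Gronwall's lemma, $D$ is Lipschitz in $(V,k)$ on bounded sets, for the $L^1(0,2)$ distance on $V$, apart from the continuous factor $\sqrt{ik}$.

For $1<\beta<2$, let $V_\beta=\beta^{-2}$ on $(0,1)$ and $V_\beta=1$ on $[1,\infty)$. Write $k=2\beta^2t^2$ with $t>0$, and $\mu=(1+i)t$, so that $\sqrt{ik}=\beta\mu$. On $(0,1)$ we have
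\[
v=\mu^{-1}\sinh\mu Y,\qquad \phi=\mu^{-2}(\cosh\mu Y-1).
\]
Continuity of $\chi$ at $Y=1$ gives $v'(1+)=\cosh\mu-(\beta^2-1)(\cosh\mu-1)$. On $(1,2)$, the function $v'+\beta\mu v$ is a multiple of $e^{\beta\mu Y}$. Thus
\begin{align*}
D(V_\beta,k)&=e^{\beta\mu}\big((2-\beta^2)\cosh\mu+\beta\sinh\mu+\beta^2-1\big)=\tfrac12e^{(\beta-1)\mu}P_\beta(e^\mu),\\
P_\beta(X)&=(2-\beta)(1+\beta)X^2+2(\beta^2-1)X-(\beta+2)(\beta-1).
\end{align*}
The polynomial $P_\beta$ has one positive root and one negative root $-\Lambda(\beta)$, where
\[
\Lambda(\beta)=\frac{\beta^2-1+\sqrt{3(\beta^2-1)}}{(2-\beta)(1+\beta)}.
\]
On $(1,2)$ we have $\Lambda'>0$, and $\Lambda$ takes all positive values. Choose $\beta_*$ with $\Lambda(\beta_*)=e^\pi$. Near $(\beta,t)=(\beta_*,\pi)$, the function $D(V_\beta,2\beta^2t^2)$ is a smooth nonvanishing multiple of
\[
e^{(1+i)t}+\Lambda(\beta).
\]
This expression vanishes at $(\beta_*,\pi)$. Its partial derivatives there are $\Lambda'(\beta_*)$ and $-(1+i)e^\pi$, which are independent over $\R$. Hence $(\beta,t)\mapsto D(V_\beta,2\beta^2t^2)$ has Brouwer degree $\pm1$ on a small disc $B$ centered at that point.

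We now smooth the step. Let $S_0$ be smooth and nondecreasing on $[0,\infty)$, with $S_0(0)=0$, $S_0'(0)>0$ and $S_0=1$ on $[1,\infty)$. Let $S_1$ be smooth and nondecreasing on $\R$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0<\sigma<1$, set
\[
V_{\beta,\sigma}(Y)=\beta^{-2}S_0(Y/\sigma)+(1-\beta^{-2})S_1\big((Y-1)/\sigma\big).
\]
These profiles are smooth and nondecreasing, they satisfy \eqref{ass}, and $\|V_{\beta,\sigma}-V_\beta\|_{L^1}\le\sigma$. So $D(V_{\beta,\sigma},2\beta^2t^2)$ converges to $D(V_\beta,2\beta^2t^2)$ uniformly on $\overline B$ as $\sigma\to0$. By stability of the degree, it has a zero in $B$ for small $\sigma$. The corresponding profile has a nonempty resonant set.

Finally, $\mathcal R(U_s(\cdot/\lambda))=\lambda^{-2}\mathcal R(U_s)$ for $\lambda>0$. A dilation therefore places $1/\kappa$ in the resonant set, which proves (iii).

\section{Weighted estimates}\label{s.w}

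Let $\kappa$ be non-resonant and let $\nu$ be small. Only finitely many frequencies $k=n/\kappa$, $n\ge1$, lie below $k_0$. By Propositions \ref{GMprop} and \ref{low}, the estimates \eqref{basic} hold for all of these frequencies and all higher ones, with a single constant. In the next three lemmas, $u=(\psi',-ik\psi)$ solves \eqref{mode} with $k=n/\kappa$ and $\|f\|=1$. Constants depend only on $U_s$ and $\kappa$.

\begin{lemma}\label{lrho}
We have $k\|\rho^{1/2}u\|\le C$.
\end{lemma}

\begin{proof}
In \eqref{weak}, take the test field with stream function $\rho\psi$, namely $z=\rho u+\rho'\psi\,\e$. The imaginary part gives
\begin{align*}
k\|\sqrt{\rho U}\,u\|^2={}&-k\Re\langle U\psi',\rho'\psi\rangle+k\Re\langle U'\psi,\rho\psi'+\rho'\psi\rangle\\
&-\nu\Im\big(\langle u',z'\rangle+k^2\langle u,z\rangle\big)+\Im\langle f,z\rangle.
\end{align*}
Recall that $\rho\le y$, $|\rho'|,|\rho''|\le1$ and $|yU'|\le C$. By \eqref{psi}, the first two terms on the right are bounded by
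\[
Ck\|\psi\|\big(\|\psi'\|+\|\psi/y\|\big)\le C\|u\|^2\le C/k.
\]
In the viscous term, the contributions $\langle u',\rho u'\rangle$ and $k^2\langle u,\rho u\rangle$ are real. What remains is bounded by $C\nu(\|u'\|+k\|u\|)\|u\|\le C/k$, thanks to \eqref{basic}. Since $\rho\le CU$, the last term is at most
\[
\|\rho u\|+\|\psi\|\le C\|\sqrt{\rho U}\,u\|+C/k.
\]
Altogether, $k\|\sqrt{\rho U}\,u\|\le C$.

To conclude, note that $\rho\le C\rho U+\sqrt\nu$ by \eqref{U}, and that $\sqrt\nu\,k^2\|u\|^2\le C$ by \eqref{E}.
\end{proof}

\begin{lemma}\label{lnormal}
We have $\|u_2\|_{L^\infty}\le Ck^{-1/6}$.
\end{lemma}

\begin{proof}
If $k\ge\nu^{-3/7}$, then \eqref{E} gives $\|u_2\|_{L^\infty}^2\le2\|u_2\|\|u_2'\|\le2k\|u\|^2\le Ck^{-1/3}$.

Let $k\le\nu^{-3/7}$, so that $k\sqrt\nu\le1$. Fix $y_0>0$ and set
\[
G(y)=\frac1{2k}\big(e^{-k|y-y_0|}-e^{-k(y+y_0)}\big)\mathbf 1_{y>0},\qquad \eta=\nu^{-1/2}\mathbf 1_{(0,\sqrt\nu)},\qquad \theta=G*\eta.
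\]
In the sense of distributions on $\R$, we have $-G''+k^2G=\delta_{y_0}-e^{-ky_0}\delta_0$. Therefore
\[
-\theta''+k^2\theta=\eta(\cdot-y_0)-e^{-ky_0}\eta.
\]
So $\theta\in H^2(\R)$ vanishes for $y\le0$, and $z=(\theta',-ik\theta)$ belongs to $V_k$. From the bound $|G'|+k|G|\le Ce^{-k|y-y_0|}$ and the equation for $\theta$, we get
\[
\|z\|_{L^\infty}\le C,\qquad \|z\|\le Ck^{-1/2},\qquad \|z'\|+k\|z\|\le C(k^{1/2}+\nu^{-1/4})\le C\nu^{-1/4}.
\]
Moreover, $\langle u,z\rangle=\int\psi\,(-\theta''+k^2\theta)$. Since $\psi(0)=0$ and $|\psi(y)-\psi(y')|\le|y-y'|^{1/2}\|u\|$, it follows that
\[
|\langle u,z\rangle-\psi(y_0)|\le2\nu^{1/4}\|u\|.
\]
Now write $U=U_E+(U-U_E)$ in the first term of \eqref{weak}. Using \eqref{U}, \eqref{psi} and \eqref{basic}, we obtain
\begin{align*}
kU_E|\langle u,z\rangle|&\le k\big(\|U-U_E\|+\|y^{1/2}U'\|_{L^1}\big)\|u\|\|z\|_{L^\infty}+C\nu^{3/4}\big(\|u'\|+k\|u\|\big)+\|z\|\\
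&\le C\big(k\nu^{1/4}E(k)+\nu^{1/4}k^{-1/3}+k^{-1/2}\big).
\end{align*}
By \eqref{E}, $k\nu^{1/4}E(k)\le k^{-1/6}$ in this range. Hence $|u_2(y_0)|=k|\psi(y_0)|\le Ck^{-1/6}$.
\end{proof}

\begin{lemma}\label{lW}
We have $k\|Wu\|\le C\nu^{-1/4}$.
\end{lemma}

\begin{proof}
If $k\le\nu^{-9/16}$, this follows from $W\le2\nu^{-1/16}$ and $kE(k)\le\nu^{-3/16}$.

If $k\ge\nu^{-9/16}$, then $E(k)\le k^{-2/3}\le\nu^{3/8}$. Integrating by parts in \eqref{im}, we get
\[
k^2\|\sqrt U\,u\|^2=-\frac{k^2}2\int_0^\infty U''|\psi|^2+k\Im\langle f,u\rangle\le C\nu^{-1}\|u\|^2+k\|u\|\le C\nu^{-1/4}.
\]
Since $W^2\le W^4\le1+C\nu^{-1/4}U$, we conclude that
\[
k^2\|Wu\|^2\le k^2\|u\|^2+C\nu^{-1/4}k^2\|\sqrt U\,u\|^2\le C\nu^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Solve \eqref{mode} for each Fourier mode; uniqueness also holds mode by mode. The first five terms of \eqref{norm} are bounded by Parseval's identity, using \eqref{basic} for the first two and Lemmas \ref{lnormal}, \ref{lrho} and \ref{lW} for the next three. The bound on $\sum_n\|w_n\|_{L^\infty}$ follows from the last line of \eqref{basic} and the Cauchy-Schwarz inequality.

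It remains to estimate $w/W$. Let $k=|n|/\kappa$, $Y=y/\sqrt\nu$ and $d=\min\{1,Y\}$. Combining \eqref{basic} with $|w_n(y)|\le y^{1/2}\|w_n'\|$, we find
\[
|w_n(y)|^2\le C\nu^{-1/2}k^{-1}\min\{1,Yk^{1/3}\}\|h_n\|^2\le C\nu^{-1/2}d^{1/2}k^{-5/6}\|h_n\|^2.
\]
We use this for $k\le\nu^{-3/4}$, and we use $|w_n|^2\le C\nu^{-2}k^{-3}\|h_n\|^2$ for larger $k$. By Cauchy-Schwarz,
\begin{align*}
|w(x,y)|^2&\le C\Big(\nu^{-1/2}d^{1/2}\sum_{k\le\nu^{-3/4}}k^{-5/6}+\nu^{-2}\sum_{k>\nu^{-3/4}}k^{-3}\Big)\|h\|_{L^2}^2\\
&\le C\nu^{-1/2}\big(\nu^{-1/8}d^{1/2}+1\big)\|h\|_{L^2}^2\ \le\ C\nu^{-1/2}W(y)^2\|h\|_{L^2}^2.\qedhere
\end{align*}
\end{proof}

\section{Nonlinear problem}\label{s.nl}

\begin{lemma}\label{nl}
There is $C_1$, depending only on $\kappa$, such that if $\|w\|_{X_\nu},\|z\|_{X_\nu}\le r\nu^{1/2}$ with $r\le1$, then
\[
\|\mathcal N(w)-\mathcal N(z)\|_{L^2}\le C_1r\,\|w-z\|_{X_\nu}.
\]
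\end{lemma}

\begin{proof}
Let $w,z,\zeta\in X_\nu$ be arbitrary. The embeddings $H^{1/6}(\T_\kappa)\subset L^3$ and $H^{1/3}(\T_\kappa)\subset L^6$ give
\[
\|w\cdot\nabla z\|_{L^2}\le\|w_1/W\|_{L^\infty}\|W\pa_xz\|_{L^2}+\|w_2\|_{L^\infty_yL^3_x}\|\pa_yz\|_{L^2_yL^6_x}\le C\nu^{-1/2}\|w\|_{X_\nu}\|z\|_{X_\nu}.
\]
With $M=M[w,z]$, Lemma \ref{zero} gives
\begin{align*}
\|M\pa_x\zeta\|_{L^2}+\|\zeta_2M'\|_{L^2}&\le\|\rho^{-1/2}M\|_{L^\infty}\|\rho^{1/2}\pa_x\zeta\|_{L^2}+\|\zeta_2\|_{L^\infty_yL^2_x}\|M'\|\\
&\le C\nu^{-1}\|w\|_{X_\nu}\|z\|_{X_\nu}\|\zeta\|_{X_\nu}.
\end{align*}
The claim follows by multilinearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{zero} and Theorem \ref{lin}, the solutions correspond exactly to the fixed points of
\[
w\longmapsto\mathcal S\big(f-\mathcal N(w)\big)
\]
in $X_\nu$. Choose $r\le1$ with $C_0C_1r\le\frac12$, and set $\epsilon=r/(2C_0)$. By Lemma \ref{nl}, this map sends the closed ball of radius $r\nu^{1/2}$ into itself and is a $\frac12$-contraction there. Its unique fixed point in the ball satisfies $\|w\|_{X_\nu}\le2C_0\|f\|_{L^2}$, and hence $\|\mathcal N(w)\|_{L^2}\le\|f\|_{L^2}$.

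Now \eqref{est1} follows from Theorem \ref{lin}, and \eqref{est2} from Lemma \ref{zero}. The field $w$ solves a Stokes system with right side in $L^2$, so $w\in H^2$ and $\nabla\tilde p\in L^2$. The identities $\nu m'=\Pz(w_1w_2)$ and $\Pz p=-\Pz(w_2^2)$ give the remaining regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Lemma \ref{zero}, each $w\in X_\nu\cap H^2$ produces a solution $u=M[w,w]\e+w$ of \eqref{pNS}, with the force $f=\mathcal L_\nu w+\mathcal N(w)=\Qz f$.

(i) We prescribe the Reynolds stress $\Pz(w_1w_2)$. Take $\chi\in C_0^\infty((0,\infty))$ equal to $1$ on the support of $\Phi'$, and set
\[
\Psi=\chi(y)\cos\big(x/\kappa-2\kappa\Phi(y)\big),\qquad z=(\pa_y\Psi,-\pa_x\Psi).
\]
Then $\Pz(z_1z_2)=\chi^2\Phi'=\Phi'$. For $w=a\nu^{1/2}z$ we get $M[w,w]=a^2\Phi$ and
\[
f=a\nu^{1/2}\mathcal L_\nu z+a^2\nu\,\Qz(z\cdot\nabla z)+a^3\nu^{1/2}\big(\Phi\,\pa_xz+z_2\Phi'\e\big).
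\]
The field $z$ is smooth, independent of $\nu$, and compactly supported in $\Omega$. By \eqref{U} and the bound $\nu^{1/4}W\le2$, both $\|\mathcal L_\nu z\|_{L^2}$ and $\|z\|_{X_\nu}$ are bounded uniformly in $\nu$. This proves (i).

(ii) Let $k=n/\kappa\in\mathcal R(U_s)$, and let $u$ be given by Proposition \ref{quasi}. The field $z=\Re(e^{ikx}u)$ is a nonzero element of $X_\nu\cap H^2$, and $\|\mathcal L_\nu z\|_{L^2}\le C\nu^{1/4}\|z\|_{L^2}$. Take $w=tz$. For fixed $\nu$, Lemma \ref{nl} gives $\|\mathcal N(w)\|_{L^2}=O(t^2)$ as $t\to0$. Hence $\|f\|_{L^2}\le2C\nu^{1/4}\|w\|_{L^2}$ for all sufficiently small $t>0$.
\end{proof}

\end{document}
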